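\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbf{C}}
\def\RR{\mathbf{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Semicomplete saddle-nodes]{Semicomplete saddle-nodes: \\ Stokes directions and formal separatrices of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A holomorphic vector field is semicomplete when its solutions are single-valued. Along an invariant analytic curve, an isolated zero of such a field has order at most two. We show that this bound fails for formal curves. More precisely, we determine in every dimension which weakly hyperbolic saddle-nodes of multiplicity at least three are semicomplete: they are those for which the Stokes directions of the formal centre curve leave no gap of length $\pi$. When the non-zero eigenvalues surround the origin, which is possible from dimension four on, this condition is open and dense in every multiplicity. We give explicit polynomial examples.
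\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an integer $k\ge 1$, the non-zero solutions of
\begin{align*}
\frac{dx}{dt}=x^{k+1}
\end{align*}
are the functions $x=(-k(t-t_0))^{-1/k}$. They are single-valued only if $k=1$. A holomorphic vector field whose solutions are all single-valued is called \emph{semicomplete}. This notion goes back to Palais \cite{palais57}. It passes to open subsets, so it gives a local condition satisfied by every holomorphic vector field on a compact complex manifold. In 1996 Rebelo used it to prove the following result.

\begin{theorem}[Rebelo \cite{rebelo96}]\label{rebelo}
A semicomplete holomorphic vector field in dimension two has a non-zero second jet at each isolated zero.
\end{theorem}

The proof restricts the field to a \emph{separatrix}, that is, to an invariant analytic curve through the zero, which exists by the theorem of Camacho and Sad \cite{CS82}. Ghys asked whether Theorem \ref{rebelo} holds in every dimension. One difficulty is that separatrices need not exist in dimension three \cite{GML92}. It is therefore natural to try to use formal separatrices, through the true solutions asymptotic to them; see \cite{RR21} for arguments of this kind in dimension three. This raises the question of whether the order of a semicomplete field along a formal separatrix is still at most two.

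The basic case is that of a \emph{saddle-node}. By this we mean a germ $X$ at the origin of $\CC^{n+1}$, with an isolated zero, whose linear part is diagonalizable with eigenvalues $0,\lambda_1,\ldots,\lambda_n$, all the $\lambda_j$ being non-zero. It has a unique smooth formal invariant curve tangent to the kernel of its linear part, the \emph{centre curve}. The order $k+1\ge 2$ of $X$ along this curve is the \emph{multiplicity} of $X$.

Semicomplete saddle-nodes were studied by Rebelo \cite{rebelo00} in dimension two. Reis \cite{reis08} classified their foliations in higher dimension, under additional hypotheses which are generic in dimension three and which place the $\lambda_j$ in an open half-plane. In these cases semicompleteness forces $k=1$ and the convergence of the centre curve. From dimension four on there is an open set of spectra to which these results do not apply, namely those whose convex hull contains the origin in its interior. We shall see that the answer is the opposite there.

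We call $X$ \emph{weakly hyperbolic} if no quotient $\lambda_i/\lambda_j$ is a negative real number. No non-resonance or Diophantine condition will be imposed. Over half-planes of the variable $\tau=-1/(kx^k)$, the centre curve is realized by true invariant curves. As the half-plane turns on the Riemann surface of $\log\tau$, these curves can jump only when its direction $\varphi$ satisfies $\lambda_je^{i\varphi}<0$ for some $j$. The directions at which they do jump are the \emph{Stokes directions} of $X$. Let $\gamma(X)\in(0,\infty]$ be the largest gap between consecutive Stokes directions (Definition \ref{defstokes}).

\begin{theorem}\label{main}
Let $X$ be a weakly hyperbolic saddle-node. Assume that its multiplicity is at least three, or that its centre curve diverges. Then $X$ is semicomplete near the origin if and only if $\gamma(X)<\pi$.
\end{theorem}

\begin{theorem}\label{generic}
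Fix $k\ge1$ and a weakly hyperbolic spectrum $\lambda_1,\ldots,\lambda_n$.
\begin{enumerate}
\item If $0$ is not in the convex hull of the $\lambda_j$, which is always the case for $n\le2$, then a semicomplete saddle-node with this spectrum has multiplicity two and a convergent centre curve.
\item If $0$ is in the convex hull of the $\lambda_j$, then the semicomplete germs contain an open and dense subset of the space of saddle-nodes with this spectrum and multiplicity $k+1$.
\end{enumerate}
\end{theorem}

The topology in (2) is specified in Section \ref{explicit}. Part (1) is essentially the necessary condition of Rebelo and Reis, and is included for comparison. As an instance of (2), if $\omega=e^{2\pi i/3}$, then for every $k\ge 1$ the vector field
\begin{align}\label{example}
x^{k+1}\frac{\partial}{\partial x}+\sum_{j=1}^3(\omega^jy_j+x^{k+3})\frac{\partial}{\partial y_j}
\end{align}
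is semicomplete near the origin of $\CC^4$. Thus the order of a semicomplete field along a formal separatrix can be arbitrarily large. We know of no earlier example of this.

The mechanism is the following. To detect that $x$ is multivalued one must turn once around infinity in the time plane. If the Stokes directions are close enough to each other, every solution is expelled from a small ball before it completes the turn. The existence of sectorial solutions is classical (cf.\ \cite{wasow65}), as are the cone estimates that we use, and the study of the Euclidean norm along the leaves of a linear field goes back at least to \cite{CKP78}. Our main tool is a shortest path argument, similar in spirit to Bochner's tube theorem. It controls arbitrary loops of the nonlinear equation without linearizing it.

We do not settle the question of Ghys. We do obtain semicomplete germs with vanishing second jet and a formal separatrix of large finite order (Corollary \ref{jets}), but their zeros are not isolated. Saddle-nodes of multiplicity two with a convergent centre curve, and spectra that are not weakly hyperbolic, are not classified here.

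\subsection{Terminology and notations}

\subsubsection{}\label{paths}
Let $Y$ be a holomorphic vector field with local flow $\phi^t$. A \emph{path} of $Y$ is a pair $(t,\zeta)$ of Lipschitz maps on an interval $[0,L]$, with $t$ complex-valued, such that
\begin{align*}
\zeta'(s)=t'(s)\,Y(\zeta(s))
\end{align*}
almost everywhere. Equivalently, $\zeta(s')=\phi^{t(s')-t(s)}(\zeta(s))$ for $s'$ close to $s$. Its \emph{duration} is $t(L)-t(0)$, and its \emph{length} is the length of the plane curve $t$. If $\tilde t$ is Lipschitz and uniformly close to $t$, then $(\tilde t,\phi^{\tilde t-t}(\zeta))$ is again a path. In particular, a path can be made polygonal by a small perturbation.

If a compact set contains a path with given endpoints and duration, then it contains a shortest one. This follows from the Arzel\`a--Ascoli theorem, after parametrizing by arc length.

\subsubsection{}
A \emph{bad loop} is a path of duration $0$ with $\zeta(0)\neq\zeta(L)$. The field $Y$ is \emph{semicomplete} on an open set if this set contains no bad loop. A germ is semicomplete if it is so on some neighborhood of the origin.

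\subsubsection{}
We write $\Lambda=\diag(\lambda_1,\ldots,\lambda_n)$, and $|\cdot|$ for the Euclidean norm. A complex number $u$ of modulus one is a \emph{hyperbolic direction} if $\re(\lambda_ju)\ne0$ for every $j$. The Riemann surface of $\log\tau$ is denoted by $\Sigma$. For $\varphi\in\RR$ and $R>0$ we consider the half-plane
\begin{align*}
H_\varphi(R)=\{\tau\in\Sigma\ :\ |\arg\tau-\varphi|<\pi/2,\ \re(\tau e^{-i\varphi})\ge R\}.
\end{align*}
We shall use the standard fact that a holomorphic map asymptotic to the identity on a sector is injective on smaller sectors near the vertex, and that its image contains smaller sectors near the vertex.

\section{Stokes directions}\label{stokes}

In this section we pass from a saddle-node to a non-autonomous equation in the variable $\tau$. We construct its bounded solutions on half-planes and define the invariant $\gamma$.

\subsection{Adapted coordinates}

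Let $X$ be a saddle-node of multiplicity $k+1$. Coordinates $(x,y)\in\CC\times\CC^n$ are \emph{adapted} if the linear part of $X$ is $\diag(0,\Lambda)$ and
\begin{align}\label{adapted}
(Xx)(x,0)=x^{k+1}+O(x^{k+2}),\qquad (Xy)(x,0)=O(x^{k+3}).
\end{align}
To obtain such coordinates, write the centre curve as $y=\hat y(x)$, subtract from $y$ the truncation of $\hat y$ in degree $k+2$, and rescale $x$.

Put $y=x^{k+1}w$ and $\tau=-1/(kx^k)$. We regard $x$ as a function on $\Sigma$; it is periodic in $\arg \tau$ with period $2\pi k$. Every non-linear monomial that involves $y$ becomes divisible by $x^{k+2}$. Hence, for $|w|\le2$ and $x$ small,
\begin{align}\label{time}
\frac{d\tau}{dt}=\frac{Xx}{x^{k+1}}=1+O(x),
\end{align}
and the orbits of $X$ satisfy an equation
\begin{align}\label{ode}
\frac{dw}{d\tau}=\Lambda w+xG(x,w),
\end{align}
with $G$ holomorphic near $\{0\}\times\{|w|\le2\}$. Lemma \ref{lateral}, Definition \ref{defstokes}, and the results of Section \ref{winding} apply to any equation of this form.

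\subsection{Bounded solutions on half-planes}

We call $\varphi\in\RR$ \emph{singular} if $\lambda_je^{i\varphi}$ is a negative real number for some $j$.

\begin{lemma}\label{lateral}
Let $\varphi$ be non-singular. For all large $R$, equation \eqref{ode} has a unique solution $w_\varphi$ on $H_\varphi(R)$ with $|w_\varphi|\le1$. It satisfies $w_\varphi=O(x)$. If $\varphi'$ is close to $\varphi$, then $w_{\varphi'}=w_\varphi$ on the intersection of their domains.
\end{lemma}

\begin{proof}
Since $\varphi$ is non-singular, there are $u_j$ of modulus one with $\re(u_je^{-i\varphi})>0$ and $\re(\lambda_ju_j)>0$. The half-plane is stable under $\tau\mapsto\tau+su_j$ for $s\ge0$. A holomorphic function $w$ with $|w|\le1$ solves \eqref{ode} if and only if
\begin{align}\label{integral}
w_j(\tau)=-u_j\int_0^\infty e^{-\lambda_ju_js}\,\bigl(xG_j(x,w)\bigr)(\tau+su_j)\,ds\qquad(1\le j\le n).
\end{align}
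For large $R$ the right-hand side defines a contraction of the unit ball of bounded holomorphic functions. This gives existence and uniqueness. On the half-plane we have $|\tau+su_j|\ge c|\tau|$ for some $c>0$, so \eqref{integral} gives $w_\varphi=O(x)$. The same $u_j$ can be used for $\varphi'$ close to $\varphi$, and the uniqueness argument then applies to the intersection of the two half-planes.
\end{proof}

\begin{defi}\label{defstokes}
A singular $\varphi_*$ is a \emph{Stokes direction} if $w_{\varphi_0}\neq w_{\varphi_1}$ on the intersection of their domains, for $\varphi_0<\varphi_*<\varphi_1$ close to $\varphi_*$. We denote by $\gamma$, or $\gamma(X)$, the supremum of the lengths of the open intervals containing no Stokes direction.
\end{defi}

The set of Stokes directions is discrete and invariant under translation by $2\pi k$. If it is non-empty, $\gamma$ is thus the difference of two singular directions. In particular,
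\begin{align}\label{notpi}
\gamma(X)\ne\pi\quad\text{if $X$ is weakly hyperbolic.}
\end{align}

\begin{obs}\label{intrinsic}
The number $\gamma(X)$ does not depend on the adapted coordinates. Indeed, two such systems are related by
\begin{align*}
\tilde x=cx+O(|x|^2+|y|),\qquad \tilde y=O(|y|+|x|^{k+3}),
\end{align*}
with $c^k=1$. By Lemma \ref{lateral}, $w_\varphi$ defines an invariant graph $y=O(x^{k+2})$ over a sector of opening greater than $\pi$ in $\tau$. In the new coordinates this is a graph $\tilde y=O(\tilde x^{k+2})$ over a slightly smaller sector. By uniqueness, the two families of solutions correspond, up to a translation of $\varphi$.
\end{obs}

\section{How far a small solution can turn}\label{winding}

The purpose of this section is to prove the following statement.

\begin{prop}\label{nowinding}
Let $\Theta>\pi+\gamma$. There is no sequence of solutions of \eqref{ode}, continued along paths in $\Sigma$, such that $\min|\tau|\to\infty$, $\max|w|\to0$, and $\arg\tau$ covers an interval of length $\Theta$ along each path.
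\end{prop}

We shall replace portions of the paths by segments on the boundaries of two fixed half-planes, where the jump at a Stokes direction is visible.

\subsection{Shortening a path}

\begin{lemma}\label{shorten}
Let $(t,\zeta)$ be a path of a holomorphic vector field on $[s_0,s_1]$, let $|u|=1$, and put $h=\im(t/u)$. Suppose that $\max h$ is greater than both $h(s_0)$ and $h(s_1)$. Then one obtains a strictly shorter path, with the same endpoints and duration, by replacing a subpath by a segment parallel to $u$. The new segment can be taken arbitrarily close to $\zeta([s_0,s_1])$, with $h$ arbitrarily close to $\max h$ on it.
\end{lemma}

\begin{proof}
Take $c$ slightly less than $\max h$, and a component $[a,b]$ of $\{h\ge c\}$ on which the maximum is attained. Then $h(a)=h(b)=c$. On $[a,b]$, the projection $\tilde t=t-iu(h-c)$ is uniformly close to $t$. By \ref{paths} it defines a path from $\zeta(a)$ to $\zeta(b)$, whose time runs along a line. By uniqueness for real differential equations, this path comes from a single solution on the segment $\tilde t([a,b])$. Restrict this solution to $[t(a),t(b)]$. The result is strictly shorter than the original subpath, which leaves the line.
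\end{proof}

\subsection{Solutions along a hyperbolic direction}\label{cone}

Let $u$ be a hyperbolic direction. Write $z=(z_+,z_-)$ for $z\in\CC^n$, according to the sign of $\re(\lambda_ju)$, and set
\begin{align*}
\|z\|=\max(|z_+|,|z_-|),\qquad c=\min_j|\re(\lambda_ju)|.
\end{align*}
Let $z$ be the difference of two solutions of \eqref{ode}, both bounded by $1$, along a segment $\tau=\tau_0+su$. Then $dz/ds=u(\Lambda+E)z$ with $E=O(x)$. If $|\tau|$ is large enough, the operator norm of $E$ is at most $c/4$. At a point where $z\neq0$ and $|z_+|\ge|z_-|$, we then have
\begin{align*}
\frac{d|z_+|}{ds}\ge\frac c2|z_+|>\frac{d|z_-|}{ds}.
\end{align*}
So the inequality $|z_+|\ge|z_-|$ persists as $s$ increases, and $|z_+|$ grows exponentially. The symmetric statement holds for $z_-$ as $s$ decreases. In particular, $\|z\|$ attains its maximum at an endpoint of the segment.

\begin{lemma}\label{tube}
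Suppose that $u=ie^{i\varphi}$ is hyperbolic. Take $R$ so large that \ref{cone} applies and $|w_\varphi|\le1/100$ on $H=H_\varphi(R)$. Let a solution $w$ be continued along a path in $H$ with endpoints on $\partial H$, with $\|w-w_\varphi\|\le\beta\le1/4$. Then $w$ can be continued along the segment joining these endpoints, with the same bound and the same final value.
\end{lemma}

\begin{proof}
View \eqref{ode} as a vector field in the variables $(\tau,w)$, with time $\tau$. Take a shortest path with the given endpoints in the closed set
\begin{align*}
K=\{(\tau,w):\tau\in H,\ \|w-w_\varphi(\tau)\|\le\beta\}.
\end{align*}
It exists, since paths of bounded length from a given point stay in a compact subset of $K$. Suppose that it leaves $\partial H$, and apply Lemma \ref{shorten} to the height $\re(\tau e^{-i\varphi})$. The new segment lies over $H$, satisfies $|w|<1$, and has its endpoints in $K$. By \ref{cone} it lies in $K$, contradicting minimality. So the shortest path runs along the line $\partial H$, and it is the required segment.
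\end{proof}

\subsection{Proof of Proposition \ref{nowinding}}

Suppose that such a sequence exists. By periodicity, after passing to a subsequence, we may assume that $\arg\tau$ covers a fixed interval $I$ of length greater than $\pi+\gamma$. Then there is a Stokes direction $\varphi_*$ with $[\varphi_*-\pi/2,\varphi_*+\pi/2]$ in the interior of $I$.

Choose $\varphi_0<\varphi_*<\varphi_1$ close to $\varphi_*$, with $ie^{i\varphi_0}$ and $ie^{i\varphi_1}$ hyperbolic. Fix $R$ as in Lemma \ref{tube} for both. For $\ell=0,1$, put
\begin{align*}
H_\ell=H_{\varphi_\ell}(R),\qquad L_\ell=\partial H_\ell,\qquad w_\ell=w_{\varphi_\ell}.
\end{align*}
The lines $L_0$ and $L_1$ meet at a point $P$. Let $L_\ell^+$ and $L_\ell^-$ be the half-lines of $L_\ell$ issuing from $P$ along which $\arg\tau$ increases and decreases, respectively. Then
\begin{align*}
L_0^+\subset H_1,\qquad L_1^-\subset H_0,\qquad \partial(H_0\cup H_1)=L_0^-\cup L_1^+.
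\end{align*}

The difference $z_0=w_0(P)-w_1(P)$ is non-zero, since $\varphi_*$ is a Stokes direction. Split $\CC^n$ as in \ref{cone} with respect to the direction of $L_1^+$. As $w_0-w_1$ is bounded on $L_1^-$, we must have
\begin{align}\label{unstable}
|z_{0,+}|>|z_{0,-}|.
\end{align}

We may take our paths to be polygonal. For large indices, each of them contains a subpath in $H_0\cup H_1$ joining a point of $L_0^-$ to a point $b\in L_1^+$. This subpath consists of finitely many pieces, lying alternately in $H_0$ and in the closed wedge between $L_0^+$ and $L_1^+$. Consecutive pieces meet on $L_0^+$.

On the pieces in $H_0$, both $w$ and $w_0$ tend uniformly to zero. By Lemma \ref{tube}, we can replace each of these pieces by a segment of $L_0$ on which $\|w-w_0\|=o(1)$. The first segment passes through $P$, so that $w(P)\to w_0(P)$.

The modified path from $P$ to $b$ lies in $H_1$, and on it $|w|\le1/100+o(1)$. Applying Lemma \ref{tube} in $H_1$, we continue $w$ along the segment $[P,b]\subset L_1^+$, with $\|w-w_1\|\le1/4$. Put $z=w-w_1$ on this segment. Then $z(P)\to z_0$. By \eqref{unstable} and \ref{cone},
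\begin{align*}
|z_+(b)|\ge|z_+(P)|\longrightarrow|z_{0,+}|>0.
\end{align*}
But $w(b)$ and $w_1(b)$ both tend to zero. This is a contradiction. \hfill$\blacksquare$

\section{The shape of a shortest bad loop}\label{loops}

Throughout this section $X$ is a weakly hyperbolic saddle-node. We prove that a failure of semicompleteness always forces an almost complete turn, and we deduce Theorem \ref{main}.

\begin{prop}\label{turn}
Suppose that $X$ is not semicomplete. In suitable adapted coordinates, for every $\Theta<2\pi$ there is a sequence of solutions of \eqref{ode}, continued along paths, such that $\min|\tau|\to\infty$, $\max|w|\to0$, and $\arg\tau$ covers an interval of length $\Theta$ along each path.
\end{prop}

The idea is that a shortest bad loop behaves like a taut string. It is nearly straight, except where it wraps around a disc in the $\tau$-plane.

\subsection{A family of neighborhoods}

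For an open ray $\rho$ from the origin that contains an eigenvalue, write $y=(y_\rho,z)$, where $y_\rho$ consists of the $y_j$ with $\lambda_j\in\rho$. By Proposition \ref{prepared}, we may choose adapted coordinates such that, for every such $\rho$,
\begin{align}\label{prep}
(Xx)(x,y_\rho,0)\equiv(Xx)(x,0,0),\qquad (Xz)(x,y_\rho,0)\equiv0\pmod{x^{k+3}}.
\end{align}
For small $\delta>0$, put
\begin{align*}
U_\delta=\{|x|\le\delta,\ |y|\le\delta^{k+2}\},\qquad R_\delta=\frac1{k\delta^k}.
\end{align*}
Since $X$ is not semicomplete, every $U_\delta$ contains a bad loop. Choose one that is shortest among the paths in $U_\delta$ with its endpoints and duration zero. Parametrize it by arc length on $[0,L]$, where $L=L_\delta>0$.

A \emph{contact} is a parameter $s$ with $|x(s)|=\delta$, that is, $|\tau(s)|=R_\delta$. By \eqref{time},
\begin{align}\label{control}
d\tau=(1+O(\delta))\,dt\qquad\text{wherever } x\ne0\text{ and }|y|\le|x|^{k+1}.
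\end{align}
If $|\tau|\le MR_\delta$ for a fixed $M$, then $|w|=O(\delta)$. By continuity, \eqref{control} and the estimate $|w|=O(\delta)$ therefore hold at all parameters within distance $MR_\delta$ of a contact, once $\delta$ is small.

\subsection{Straightness}

We say that the loop is \emph{$\eta$-straight} on an interval if $t'$ takes its values, almost everywhere on that interval, in one arc of the unit circle of length at most $\eta$.

\begin{lemma}\label{straight}
Let $\eta>0$ be small. For all sufficiently small $\delta$:
\begin{enumerate}
\item the loop is $\eta$-straight on every interval with no contact in its interior;
\item it is $4\eta$-straight on every interval on which $\arg\tau$, evaluated at the contacts, varies by at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a hyperbolic direction $u$. On the face $|y|=\delta^{k+2}$ of $U_\delta$, conditions \eqref{adapted} give
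\begin{align*}
Xy=\Lambda y+O(\delta|y|),\qquad X^2y=\Lambda^2y+O(\delta|y|).
\end{align*}
Along the real flow in the direction $u$, the second derivative of $|y|^2$ on this face is thus
\begin{align}\label{convex}
4\sum_j\bigl(\re(\lambda_ju)\bigr)^2|y_j|^2+O(\delta|y|^2),
\end{align}
which is positive for small $\delta$.

Call a contact \emph{$u$-tangent} if $\re(u\,Xx/x)=0$ there. By \eqref{time}, $u$ is then within $O(\delta)$ of $\pm i\tau/|\tau|$. We claim that $h=\im(t/u)$ is monotone on every compact interval without $u$-tangent contacts.

If not, Lemma \ref{shorten} applies on a subinterval, with $u$ or with $-u$. It gives shorter bad loops whose new segments approach that part of the original loop. By minimality, these segments leave $U_\delta$, although their endpoints lie in it. So each of them has an interior maximum of $|y|$ greater than $\delta^{k+2}$, or an interior maximum of $|x|$ greater than $\delta$. In the limit, the first case contradicts the positivity of \eqref{convex}, and the second produces a $u$-tangent contact. This proves the claim.

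Now fix finitely many hyperbolic directions $u$ such that the lines $\RR u$ cut the plane into sectors of opening at most $\eta$. If all the corresponding functions $h$ are monotone, then $t'$ stays in one of these closed sectors. This gives (1). For (2), we must discard the lines whose directions lie in one arc of length $\eta+O(\delta)$, modulo $\pi$. The remaining lines cut the plane into sectors of opening at most $4\eta$.
\end{proof}

The next lemma is needed because $|x|$ might a priori become much smaller than $|y|$ between two contacts.

\begin{lemma}\label{between}
For small $\delta$, we have $x\neq0$ and $d\tau=(1+O(\delta))\,dt$ on every interval between two consecutive contacts.
\end{lemma}

\begin{proof}
By weak hyperbolicity, distinct rays containing eigenvalues span distinct real lines. So there are $\eta_0,c>0$ with the following property. For every arc of directions of length $\eta_0$, there is a ray $\rho$ such that $|\re(\lambda_ju)|\ge c$ for all $u$ in the arc and all $\lambda_j\notin\rho$.

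By Lemma \ref{straight}, the loop is $\eta_0$-straight on our interval. Take the corresponding $\rho$, and write $y=(y_\rho,z)$. Split $z=(z_+,z_-)$ according to the sign of $\re(\lambda_jt')$. By \eqref{prep}, on $U_\delta$ we have
\begin{equation}\label{est}
\begin{aligned}
Xz&=\Lambda z+O\bigl(\delta(|z|+|x|^{k+1})\bigr),\\
Xx&=x^{k+1}+O\bigl(\delta(|z|+|x|^{k+1})\bigr).
\end{aligned}
\end{equation}
Consider the Lipschitz function
\begin{align*}
f=|z_+|-\tfrac12\max(|z_-|,|x|^{k+1}).
\end{align*}
Where $f>0$, \eqref{est} shows that the derivative of $|z_+|$ is at least $(c-O(\delta))|z_+|$. The derivatives of $|z_-|$ and $|x|^{k+1}$ are at most $O(\delta)|z_+|$ there. Hence $f$ is increasing wherever it is positive. It is negative at the right endpoint, where $|z|\le\delta^{k+2}$ and $|x|=\delta$. Therefore $f\le0$ on the whole interval.

The same argument applies to $z_-$ with the orientation reversed. The two inequalities together give $|z_\pm|\le\frac12|x|^{k+1}$. Then \eqref{est} becomes $Xx=x^{k+1}(1+O(\delta))$, which implies both assertions.
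\end{proof}

\subsection{Proof of Proposition \ref{turn}}

A nearly straight plane curve of positive length is not closed. By Lemma \ref{straight}, the loop therefore has a contact when $\delta$ is small. Let $s_1$ be the first one, and choose the branch of $\tau$ with $\arg\tau(s_1)\in[0,2\pi k]$. Put
\begin{align*}
c_\delta(\sigma)=\tau(s_1+R_\delta\sigma)/R_\delta.
\end{align*}
By \eqref{control}, these curves are defined and uniformly Lipschitz on bounded parts of their parameter intervals. Along a sequence $\delta\to0$, the intervals converge to a closed interval $J\ni0$, possibly unbounded, and $c_\delta$ converges locally uniformly to a curve
\begin{align*}
c:J\longrightarrow\{\tau\in\Sigma:|\tau|\ge1\}.
\end{align*}
It suffices to prove that $\arg c$ covers an open interval of length $2\pi$. Indeed, the parts of the loops corresponding to a large compact subinterval of $J$ then have all the required properties.

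\subsubsection{The limit curve}

On a parameter interval of length $\eta R_\delta/2$ at distance $O(R_\delta)$ from $s_1$, $\arg\tau$ varies by at most $\eta$. So the loop is $4\eta$-straight there. This has two consequences. First, $L/R_\delta$ is bounded below, so $J$ is not a point. Second, letting $\delta\to0$ and then $\eta\to0$, we see that $c$ is of class $C^1$ with unit speed. By Lemma \ref{straight} (1), $c$ is straight on every interval where $|c|>1$.

A straight piece that leaves the unit circle outwards never returns to it. Thus $c$ is either a straight piece, or an arc of the unit circle run at unit speed, possibly preceded and followed by tangent straight pieces. In both cases $c$ is injective as a map to $\Sigma$. If the arc has length at least $2\pi$ we are done, so suppose that it is shorter.

\subsubsection{The case where $J$ is compact}

Here $L=O(R_\delta)$. As $t(0)=t(L)$, \eqref{control} shows that the endpoints of $c$ have the same image in $\CC$. They are distinct in $\Sigma$, so their arguments differ by a non-zero multiple of $2\pi$.

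\subsubsection{The case where $J$ is unbounded}

Suppose that $J$ is unbounded on the right. Then $c$ ends with a half-line, of direction $u_+$ say. Choose $\sigma_0$ in the interior of this half-line with $\re(c(\sigma_0)/u_+)>2$.

We claim that for small $\delta$ there is no contact after $s_1+R_\delta\sigma_0$. Otherwise this parameter lies between two consecutive contacts. On that interval $t'$ is uniformly close to $u_+$, by Lemma \ref{straight} (1). By Lemma \ref{between}, $\re(\tau/u_+)$ is increasing there. It cannot come back below $R_\delta$, which is a contradiction. It follows that $t'\to u_+$ uniformly on $[s_1+R_\delta\sigma_0,L]$.

Similarly, if $J$ is unbounded on the left, then $c$ begins with a half-line of direction $u_-$. As there is no contact before $s_1$, we have $t'\to u_-$ uniformly on $[0,s_1]$.

Each unbounded end thus contributes $\ell_\pm(u_\pm+o(1))$ to $t(L)-t(0)$, where $\ell_\pm$ is its length and $\ell_\pm/R_\delta\to\infty$. The rest of the loop contributes $O(R_\delta)$. Since $t(L)=t(0)$, both ends are unbounded and $u_-=-u_+$. The arc therefore has length $\pi$, and each tangent half-line adds $\pi/2$ to the range of $\arg c$. This range has length $2\pi$. \hfill$\blacksquare$

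\subsection{Proof of Theorem \ref{main}}

Suppose that $\gamma(X)<\pi$, and choose $\Theta$ with $\pi+\gamma(X)<\Theta<2\pi$. By Remark \ref{intrinsic} and Propositions \ref{nowinding} and \ref{turn}, $X$ is semicomplete. In view of \eqref{notpi}, the converse follows from the next lemma. \hfill$\blacksquare$

\begin{lemma}\label{necessary}
If $X$ is semicomplete and $\gamma(X)>\pi$, then $k=1$ and the centre curve converges.
\end{lemma}

\begin{proof}
Take a compact interval of length greater than $\pi$ without Stokes directions. The corresponding solutions $w_\varphi$ glue, for large $|\tau|$, to a bounded solution on a sector of $\Sigma$ of opening greater than $2\pi$. On this sector, \eqref{time} gives a time function $t=\tau+o(\tau)$. Inverting it, we obtain an integral curve $\zeta(t)$ of $X$, defined on a sector of opening greater than $2\pi$, that tends to the origin as $t\to\infty$.

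Large circles in the $t$-plane give paths of duration zero arbitrarily near the origin. By semicompleteness, $\zeta(te^{2\pi i})=\zeta(t)$ wherever both sides are defined. So $\zeta$ is single-valued and bounded near $t=\infty$, hence holomorphic there. As $x(t)\sim(-kt)^{-1/k}$, we get $k=1$. The image of $\zeta$ is then a smooth invariant analytic curve tangent to the $x$-axis, and it must be the centre curve.
\end{proof}

\section{Explicit equations and genericity}\label{explicit}

We now compute the Stokes directions of one family of examples, and deduce Theorem \ref{generic} by analytic continuation.

\subsection{A polynomial model}

Consider
\begin{align*}
X_0=x^{k+1}\frac{\partial}{\partial x}+\sum_{j=1}^n(\lambda_jy_j+x^{k+3})\frac{\partial}{\partial y_j}.
\end{align*}

\begin{lemma}\label{model}
Every singular direction is a Stokes direction of $X_0$. Hence $\gamma(X_0)$ is the largest angle between consecutive rays containing eigenvalues.
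\end{lemma}

\begin{proof}
Here $\tau$ is a time function. Up to a non-zero constant factor, $x^{k+3}$ is $\tau^{-a}$, where $a=(k+3)/k>0$. The solution $y=x^{k+1}w_\varphi$ is given by
\begin{align*}
y_j(\tau)=-\int_\tau^{\tau+\infty u_j}e^{\lambda_j(\tau-\sigma)}x(\sigma)^{k+3}\,d\sigma,
\end{align*}
with $u_j$ as in Lemma \ref{lateral}. Suppose that $\lambda_je^{i\varphi_*}<0$. After the substitution $\xi=-\lambda_j\sigma$, the contours for the two sides of $\varphi_*$ differ by a Hankel contour. The two values of $y_j$ therefore differ by a non-zero constant times
\begin{align*}
e^{\lambda_j\tau}\int_{\mathrm{Hankel}}e^{\xi}\xi^{-a}\,d\xi=\frac{2\pi i}{\Gamma(a)}\,e^{\lambda_j\tau},
\end{align*}
which is not zero.
\end{proof}

For \eqref{example} we find $\gamma=2\pi/3$, so this field is semicomplete. The formal change of coordinates $y\mapsto y-\hat y(x)$ transforms it into $x^{k+1}\partial_x+\sum_j\omega^jy_j\partial_{y_j}$, which is not semicomplete for $k\ge2$.

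\subsection{Proof of Theorem \ref{generic}}

In case (1), the eigenvalues lie in an open half-plane. Two consecutive singular directions are then more than $\pi$ apart, so $\gamma(X)>\pi$, and Lemma \ref{necessary} applies.

For (2), fix a closed polydisc centred at the origin. Let $\mathcal V$ be the affine Banach space of bounded holomorphic vector fields on its interior that have linear part $\diag(0,\Lambda)$ and satisfy \eqref{adapted}. Every saddle-node with the given spectrum and multiplicity is conjugate to an element of $\mathcal V$, for a small enough polydisc. The statement to be proved is that the semicomplete germs contain an open and dense subset of $\mathcal V$.

By weak hyperbolicity, $0$ is in the interior of the convex hull of the $\lambda_j$. So consecutive singular directions are less than $\pi$ apart. By Theorem \ref{main}, it suffices to show that every singular direction is a Stokes direction for $X$ in an open and dense subset of $\mathcal V$. (If there is a Stokes direction, the centre curve diverges.) Modulo $2\pi k$ there are finitely many singular directions, so we may consider one of them, $\varphi_*$.

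On any ball of $\mathcal V$ centred at $X_0$, the function $G$ in \eqref{ode} is uniformly bounded for small $x$ and depends holomorphically on $X$. So $R$ can be chosen uniformly in Lemma \ref{lateral}, and the fixed point of \eqref{integral} depends holomorphically on $X$. Fix $\varphi_0<\varphi_*<\varphi_1$ close to $\varphi_*$, and a point $P$ in both half-planes. Then
\begin{align*}
X\longmapsto w_{\varphi_0}(P)-w_{\varphi_1}(P)
\end{align*}
is holomorphic on the ball, and it is non-zero at $X_0$ by Lemma \ref{model}. It is therefore non-zero on an open and dense subset of the ball. \hfill$\blacksquare$

\subsection{Vanishing jets}

The same mechanism works for fields of high order, if we allow non-isolated zeros.

\begin{coro}\label{jets}
Let $m\ge1$ and $k>5m$. The product of $x^m$ and the vector field \eqref{example} is semicomplete near the origin. Its $m$-jet vanishes, and it has a smooth formal separatrix along which its order is $k+m+1$.
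\end{coro}

\begin{proof}
Only semicompleteness needs proof. The field vanishes on $x=0$, so a bad loop lies in $x\neq0$. There, $-1/((k+m)x^{k+m})$ is a time function, and
\begin{align*}
\frac{dy_j}{d\tau}=\omega^jy_j+x^{k+3}.
\end{align*}
This is an equation of the form \eqref{ode}, with $y$ in place of $w$. By the computation in Lemma \ref{model}, it has $\gamma=2\pi/3$.

The values of $x$ at the endpoints of a bad loop have the same modulus, and their arguments differ by a multiple of $2\pi/(k+m)$. This multiple is not zero, because the linear equation for $y$ has single-valued solutions on $\Sigma$. So $\arg\tau$ varies along the loop by at least
\begin{align*}
\frac{2\pi k}{k+m}>\frac{5\pi}3=\pi+\gamma.
\end{align*}
Bad loops arbitrarily near the origin would thus contradict Proposition \ref{nowinding}.
\end{proof}

In particular, in dimension at least four, no argument that only uses solutions near one formal separatrix can bound the order of a semicomplete field.

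\appendix

\section{Prepared coordinates}

We construct the coordinates used in Section \ref{loops}.

\subsection{The invariant manifold attached to a ray}

We use the holomorphic stable manifold theorem (\cite{wu93}; see also \cite{abate10}) in the following form. For a germ of biholomorphism fixing the origin, the points whose orbits stay near the origin and converge to it exponentially form a germ of complex submanifold. Its tangent space is the sum of the generalized eigenspaces for the eigenvalues of modulus less than one.

\begin{lemma}\label{ray}
Let $Y$ be a germ of holomorphic vector field vanishing at the origin, and let $\rho$ be an open ray. There is a germ of invariant complex submanifold tangent to the sum of the generalized eigenspaces of $DY(0)$ for the eigenvalues on $\rho$.
\end{lemma}

\begin{proof}
Choose $u,u'\in\CC$ such that an eigenvalue $\lambda$ satisfies both $\re(\lambda u)<0$ and $\re(\lambda u')<0$ exactly when $\lambda\in\rho$. The stable manifold of $\phi^u$ is invariant under $Y$, because the flow commutes with $\phi^u$. Inside it, take the stable manifold of $\phi^{u'}$.
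\end{proof}

\subsection{Construction of the coordinates}

\begin{prop}\label{prepared}
Every saddle-node has adapted coordinates in which \eqref{prep} holds for every ray $\rho$ containing an eigenvalue.
\end{prop}

\begin{proof}
Start with adapted coordinates. Put $N=k+3$ and $Q(x)=(Xx)(x,0)$. Fix $\rho$, and let $X^\rho$ and $X^\perp$ be the components of $X$ along $y_\rho$ and $(x,z)$. We look for
\begin{align*}
\xi(x,y_\rho)=\sum_{m<N}x^m\xi_m(y_\rho),\qquad \xi(x,0)=(x,0),
\end{align*}
with holomorphic coefficients taking values in the $(x,z)$-space, such that
\begin{align}\label{invariance}
X^\perp(\xi,y_\rho)\equiv Q(x)\,\partial_x\xi+D_{y_\rho}\xi\cdot X^\rho(\xi,y_\rho)\pmod{x^N}.
\end{align}
By \eqref{adapted}, this congruence holds automatically at $y_\rho=0$.

In degree $0$, take for $\xi_0$ the function whose graph is the invariant manifold of Lemma \ref{ray}. Then $\xi_0(0)=0$ and $D\xi_0(0)=0$. Let $Y=X^\rho(\xi_0,y_\rho)\,\partial_{y_\rho}$ be the induced vector field.

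Since $Q=O(x^2)$, the coefficient of $x^m$ in \eqref{invariance}, for $m\ge1$, has the form
\begin{align*}
Y\xi_m=M(y_\rho)\,\xi_m+r_m(y_\rho).
\end{align*}
Here $r_m$ depends only on $\xi_0,\ldots,\xi_{m-1}$, and $M(0)$ is diagonal with entries $0$ and the $\lambda_j\notin\rho$. Consider the vector field $Y+(Mv+r_m)\,\partial_v$ in the variables $(y_\rho,v)$. It vanishes at $(0,\xi_m(0))$, where $\xi_m(0)$ is the prescribed value. As $M(0)$ has no eigenvalue on $\rho$, the invariant manifold given by Lemma \ref{ray} at this point is a graph over $y_\rho$. This graph defines $\xi_m$.

Now make the change of coordinates that sends $(x,y_\rho,z)$ to the point with the same $y_\rho$ and with $(x,z)$-component $\xi(x,y_\rho)+(0,z)$. It is tangent to the identity, and \eqref{invariance} says that \eqref{prep} holds for $\rho$ in the new coordinates.

This change is the identity on $\{y_\rho=0\}$. Modulo $x^N$, it therefore does not alter $X$ along the $x$-axis, nor along the $(x,y_{\rho'})$-subspace of any ray $\rho'$ already treated, since $X$ is tangent to these subspaces modulo $x^N$. We may thus treat the rays one after another, and the coordinates remain adapted.
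\end{proof}

\end{document}
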